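\documentclass{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\gp}[1]{\langle#1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{theo}[de]{Theorem}
\newtheorem{cor}[de]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}

\title{A short proof of the diagrammatical characterization\\ of Milnor invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of B. Colombari's theorem that welded string links are classified up to $w_q$--concordance by their Milnor invariants of length $\leq q$. A diagram is put in normal form in two steps: a word which is trivial in the nilpotent quotient of its group is written at the top of each strand, and all the original crossings are then removed by one explicit concordance. No exchange move between w-trees is needed. The same two steps classify welded links, and a direct proof of concordance invariance is included.
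\end{abstract}

\section*{Introduction}

The invariants introduced by J. Milnor in \cite{Mil54,Mil57} record the longitudes of a link modulo the lower central series of its group. Since they are computed from a Wirtinger presentation, they also make sense for welded links and string links \cite{ABMW,Chr}. They are unchanged by welded concordance, and those of length $\leq q$ are unchanged by surgery along the w-trees of degree $\geq q$ of J-B. Meilhan and A. Yasuhara \cite{MY}. These two operations generate the relation of $w_q$--concordance, and B. Colombari proved in \cite{Col} that they account for all coincidences between Milnor invariants. The purpose of this paper is to give a simpler proof of this result.

\begin{introthm}
Two welded string links are $w_q$--concordant if and only if their Milnor invariants of length $\leq q$ coincide.
\end{introthm}

The difficulty is to make a diagram \emph{ascending}, with all overcrossings below all undercrossings on each strand. In \cite{Col}, this is done by pushing the tails of w-trees downward one at a time. Each passage across a head creates new trees of higher degree, as described by the exchange lemmas of \cite{MY}. A special concordance is needed when a tail meets the head of its own tree, and two nested lexicographic inductions show that the process stops. The theorem has since been adapted to other settings by B. Audoux, J-B. Meilhan and A. Yasuhara \cite{AMYk,AMYw} (see also the survey \cite{Yas}), but we know of no essentially different proof.

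Our argument does not sort the crossings of the diagram $D$ at all. Let $w_i$ be the word read at the undercrossings of the $i^{th}$ strand, and let $u_i$ be a word in the bottom meridians which equals $w_i$ in the $q$--nilpotent quotient of the group of $D$.
\begin{enumerate}
\item We add undercrossings reading $w_i^{-1}u_i$ at the top of the strand. Nothing lies above them, so they can be rewritten freely with the relations of the group, and this step is a $w_q$--equivalence (Lemma~\ref{rewrite}).
\item The strand now reads $w_iw_i^{-1}u_i$. Nested saddles bring each letter of $w_i$ next to its inverse, and the pairs cancel. What is left is the ascending diagram reading $u_i$ (Lemma~\ref{fold}).
\end{enumerate}
The only property of w-trees that we use is their definition. As trees and concordance occur in separate steps, the conclusion is also slightly more precise.

\begin{introcor}
A welded string link has vanishing Milnor invariants of length $\leq q$ if and only if it is $w_q$--equivalent to a slice one. The same holds for welded links.
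\end{introcor}

The two lemmas also give the second classification of \cite{Col}, without the Chen--Milnor presentation.

\begin{introthm}
Two welded links are $w_q$--concordant if and only if their $q$--nilpotent peripheral systems are equivalent.
\end{introthm}

Several ingredients come from earlier work. The use of ascending diagrams as normal forms goes back to \cite{ABMW} and \cite{Col}. Reading the third Reidemeister move as a substitution in a word is part of the formalism of welded graphs \cite{AMYw}. Isolating pairs of undercrossings on circles by saddles is the device with which R. Gaudreau showed that long welded knots are slice \cite[Thm.~5]{Gau}. For links, we borrow from \cite{Col} the ideas of writing a relator on an auxiliary circle and of changing a meridian by inserting $gg^{-1}$. Our contribution is the combination of steps 1 and 2 above.

The concordance invariance needed in both theorems is due to M. Chrisman \cite{Chr}, who uses Stallings' theorem \cite{Sta}, and to Audoux, Meilhan and Yasuhara \cite{AMYcut,AMYconc}, who use cut-diagrams and Chen maps. It is quoted in \cite{Col}, and we reprove it in order to be self-contained. Our argument is a variant of that of \cite{AMYcut}, with the Chen maps replaced by the lifting of colorings along central extensions, as in \cite{CENS,Eis}.

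Section~\ref{Sec1} sets up diagrams, concordances and their colorings. Section~\ref{Sec2} treats string links and Section~\ref{Sec3} treats links.

\section{Notations and settings}\label{Sec1}

Throughout, $n\geq1$ and $q\geq1$ are fixed integers.

\subsection{Algebraic notions}

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}b^{-1}ab$. For a group $G$, we set $\G_1G=G$, $\G_{k+1}G=[G,\G_kG]$ and $N_qG=G/\G_qG$. The \emph{commutators of weight $1$} on a set $X$ are the letters $x^{\pm1}$ with $x\in X$. Those of \emph{weight $k\geq2$} are the words $[u,v]^{\pm1}$, where $u$ and $v$ are commutators whose weights add up to $k$.

Let $F_n$ be the free group on $m_1,\ldots,m_n$. The \emph{Magnus expansion} $E$ maps $F_n$ to the units of $\ZZ\gp{\gp{X_1,\ldots,X_n}}$ by $E(m_i)=1+X_i$. We use two textbook facts \cite[Ch.~5]{MKS}.
\begin{itemize}
\item[(A1)] Commutators of weight $\geq q$ on elements of $G$ lie in $\G_qG$. If $X$ generates $G$, then $\G_qG$ is the normal closure of the commutators of weight $q$ on $X$.
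\item[(A2)] Two elements of $F_n$ are equal in $N_qF_n$ if and only if their Magnus expansions agree in degrees $<q$.
\end{itemize}

\subsection{Representations of welded links and welded string links}

We work with Gauss diagrams, which encode virtual diagrams modulo the virtual and mixed moves \cite{GPV,ABMW}. A \emph{diagram} is thus a compact oriented $1$--manifold carrying finitely many signed arrows. Each arrow stands for a classical crossing, its \emph{tail} being the overcrossing and its \emph{head} the undercrossing. A \emph{string link diagram} has $n$ ordered intervals $D_1,\ldots,D_n$, oriented from bottom to top, and a \emph{link diagram} has $n$ ordered circles. Welded string links and welded links are such diagrams modulo the following \emph{welded moves}.
\begin{itemize}
\item[OC:] Exchange two adjacent tails.
\item[R1:] Add or remove an arrow whose two ends are adjacent.
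\item[R2:] Add or remove two arrows of opposite signs, with adjacent tails and adjacent heads.
\item[R3:] Let $\alpha_1,\alpha_2$ be arrows of the same sign with adjacent tails. Let $\alpha_3$ be a positive arrow whose tail is just before the head of $\alpha_1$ and whose head is just before the head of $\alpha_2$. Move each end of $\alpha_3$ to just after the corresponding head, or do the reverse.
\end{itemize}
The other oriented versions of R3 follow from these moves, see \cite{Pol}.

The heads cut a diagram $D$ into \emph{arcs}. By OC, the position of a tail matters only through the arc containing it. We say that the head of an arrow of sign $\eps$ with tail on the arc $a$ \emph{reads} $a^\eps$. A path in $D$ reads the product of the letters that it meets, inverted when they are met against the orientation. The \emph{group} $G_D$ is generated by the arcs, with one relation
\begin{equation}\label{wirt}
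b\,a^\eps=a^\eps\,c
\end{equation}
for each head, where $a^\eps$ is the letter it reads, $b$ is the arc before it and $c$ is the arc after it. A \emph{coloring} of $D$ by a group $N$ is a homomorphism $f:G_D\to N$. For a point $x$ which is not a head, $f(x)$ denotes the color of its arc.

Surgery along a w-tree is defined in \cite{MY} by expanding the tree into arrows. A tree with two branches $U$ and $V$ expands into four trees whose consecutive heads read $UV^{-1}U^{-1}V=[U^{-1},V]$, and a twist on an edge inverts the corresponding word. Twists are arbitrary, so on Gauss diagrams the definition takes the following form.

\begin{de}
A \emph{surgery along a w-tree of degree $k$} is given by distinct points $h,t_1,\ldots,t_k$ of $D$ and a commutator $C$ of weight $k$ formed from $t_1,\ldots,t_k$, each used once. For each letter $t_j^\eps$ of the word $C$, it adds an arrow of sign $\eps$ with tail near $t_j$. The heads are placed near $h$, in the order of the letters. Welded moves and surgeries of degree $\geq q$ generate \emph{$w_q$--equivalence}.
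\end{de}

Several of the $t_j$ may lie on the same arc, so any commutator of weight $k$ on the arcs can be inserted in this way. If $k\geq q$ and $\G_qN=1$, the inserted word has value $1$ in $N$ whatever the colors, so the colors on its two sides agree. Hence:
\begin{itemize}
\item[(W)] If $\G_qN=1$, a surgery of degree $\geq q$ induces a bijection between colorings by $N$. It preserves the colors away from $h$, and the values of the words read along the components.
\end{itemize}

\subsection{Welded concordance}\label{Sec13}

A \emph{movie} is a sequence of diagrams $D^0,\ldots,D^T$, called \emph{frames}, in which each step does nothing or is one of the following:
\begin{itemize}
\item a welded move;
\item the \emph{birth} or \emph{death} of a circle carrying no end of an arrow;
\item a \emph{saddle}, which cuts the diagram at two points and reglues the four ends in the other way compatible with the orientations.
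\end{itemize}
In a planar diagram, any two points can be brought together for a saddle by virtual moves. A movie sweeps out an oriented surface $S$.

\begin{de}[\cite{BC,Gau}]
A movie between two string link (resp. link) diagrams is a \emph{concordance} if $S$ consists of $n$ disks (resp. annuli) $S_i$, with $S_i$ joining $D^0_i$ to $D^T_i$. A diagram is \emph{slice} if it is concordant to the diagram without arrows. Concordance and $w_q$--equivalence generate \emph{$w_q$--concordance}.
\end{de}

The rest of this subsection serves only to reprove the known Propositions~\ref{free}, \ref{inv} and~\ref{invlink}.

The \emph{support} of a step is the circle, or the union of at most three small open segments, in which it takes place. A point outside the support which is not a head traces a \emph{vertical} segment in $S$ from one frame to the next. By a \emph{path} in $S$, we mean a concatenation of vertical segments and of paths in frames. A \emph{coloring} $f$ of a movie is a coloring of each frame, such that the two ends of every vertical segment have the same color. A path $\gamma$ from $x$ to $y$ then reads an element $w_f(\gamma)\in N$, with vertical segments reading $1$, and \eqref{wirt} gives
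\begin{equation}\label{transport}
f(y)=f(x)^{w_f(\gamma)}.
\end{equation}

\begin{lem}\label{homotopy}
If two paths $\gamma,\gamma'$ from $x$ to $y$ are homotopic in $S$, then $w_f(\gamma')\in\gp{f(x)}\,w_f(\gamma)$.
\end{lem}

\begin{proof}
The frames, together with finitely many vertical segments including those of $\gamma$ and $\gamma'$, cut $S$ into disks. There is one disk for each birth, death and saddle, and its boundary meets no head. The others are rectangles, swept out either by a segment outside the support of a step or by a segment of the support of a welded move.

The two horizontal sides of a rectangle read the same element, except in the support of R1. Outside the support, and for OC, this holds because no tail changes color. For R2 we have $a^\eps a^{-\eps}=1$. For R3, let $a$ be the color of the tails of $\alpha_1,\alpha_2$, let $\eps$ be their sign, and let $b,c$ be the colors before and after the head of $\alpha_1$. The three segments read $1$, $a^\eps$, $ba^\eps$ in one frame and $1$, $a^\eps$, $a^\eps c$ in the other, and these agree by \eqref{wirt}. For R1, the boundary of the rectangle has a single color, and it reads this color or its inverse.

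In all cases, the boundary of a disk, based at a point $z$, reads a power of $f(z)$. By \eqref{transport}, inserting this loop in a path starting at $x$ multiplies the element it reads on the left by a power of $f(x)$. Homotopic paths differ by such insertions and by backtracking.
\end{proof}

Define the \emph{base} $B$ of a concordance to be the set of bottom endpoints of $D^0$ for string links, and the whole of $D^0$ for links. In the first case, a coloring of $B$ is just a choice of $n$ elements. In both cases the inclusion $B\subset S$ is a homotopy equivalence.

\begin{lem}\label{extend}
A coloring $f_0$ of the base by a nilpotent group $N$ extends uniquely to the concordance.
\end{lem}

\begin{proof}
We use induction on the nilpotency class, the case $N=1$ being trivial. Let $Z$ be the center of $N$, and let $g$ be the unique coloring of the concordance by $N/Z$ which extends $f_0$ modulo $Z$. The group $N/Z$ acts on $N$ by conjugation. By \eqref{transport}, an extension $f$ of $f_0$ must satisfy
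\[
f(y)=f_0(x)^{w_g(\gamma)}\qquad\text{for any path $\gamma$ from a point $x\in B$ to $y$,}
\]
which proves uniqueness.

The right-hand side depends only on $y$. Indeed, if $\gamma'$ goes from $x'\in B$ to $y$, then $\gamma$ is homotopic to $\sigma\gamma'$ for some path $\sigma$ in $B$. By Lemma~\ref{homotopy}, $w_g(\gamma)=g(x)^kw_g(\sigma)w_g(\gamma')$ for some $k$. Now $g(x)$ fixes $f_0(x)$, and $w_g(\sigma)$ sends it to $f_0(x')$.

The formula therefore defines a map $f$. It extends $f_0$, reduces to $g$ modulo $Z$, and satisfies $f(z)=f(y)^{w_g(\delta)}$ for every path $\delta$ from $y$ to $z$. Taking $\delta$ to meet no head or a single head shows that $f$ is a coloring.
\end{proof}

\section{Classification of welded string links}\label{Sec2}

Let $D$ be a string link diagram. Its \emph{meridian} $m_i$ is the bottom arc of $D_i$. We denote by $w_i$ the word read along $D_i$, and by $k_i$ the sum of the signs of the arrows from $D_i$ to itself. The \emph{longitude} of $D_i$ is $\ell_i=m_i^{-k_i}w_i$.

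\begin{prop}\label{free}
The meridians define an isomorphism $\iota:N_qF_n\to N_qG_D$.
\end{prop}

\begin{proof}
Lemma~\ref{extend}, applied to the constant movie, gives $\rho:N_qG_D\to N_qF_n$ with $\rho\iota=\mathrm{id}$. The maps $\iota\rho$ and $\mathrm{id}$ define two colorings of $D$ with the same bottom colors, so they are equal.
\end{proof}

We can thus consider the images $\ov{w}_i$ and $\ov{\ell}_i$ of $w_i$ and $\ell_i$ in $N_qF_n$. For $k<q$, the \emph{Milnor invariant} $\mu_{i_1\ldots i_kj}(D)$, of length $k+1$, is the coefficient of $X_{i_1}\cdots X_{i_k}$ in $E(\ov{\ell}_j)$. By (A2), knowing the Milnor invariants of length $\leq q$ amounts to knowing $\ov{\ell}_1,\ldots,\ov{\ell}_n$.

\begin{prop}\label{inv}
The elements $\ov{\ell}_i\in N_qF_n$ are invariants of $w_q$--concordance.
\end{prop}

\begin{proof}
We may assume that $q\geq2$. Then $\ov{\ell}_i$ is the only element of the coset $\gp{m_i}\ov{w}_i$ with exponent sum zero in $m_i$, so it suffices to show that this coset is invariant. For a surgery of degree $\geq q$, this follows from (W). Given a concordance, color it by $N_qF_n$ with bottom colors $m_1,\ldots,m_n$. On the first and last frames, this is the coloring $\rho$ above. The boundary of the disk $S_i$ consists of $D^0_i$, $D^T_i$ and two vertical sides, so Lemma~\ref{homotopy} shows that the two cosets are equal.
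\end{proof}

We now come to the converse. Let $D$ be any diagram, and let $r=(r_1,\ldots,r_n)$ be words in its arcs. Add to $D$ new intervals $J_1,\ldots,J_n$, and new arrows with tails on $D$ whose heads read $r_i$ along $J_i$. The resulting diagram $D[r]$ is well defined up to OC. When $D$ is a string link diagram, we let $D\cdot r$ be the string link diagram obtained from $D[r]$ by gluing $J_i$ on top of $D_i$.

\begin{lem}[Rewriting]\label{rewrite}
If $r_i=r_i'$ in $G_D$ for all $i$, then $D[r]$ and $D[r']$ are related by welded moves. If $r_i=r_i'$ in $N_qG_D$ for all $i$, they are $w_q$--equivalent. For string link diagrams, the same holds for $D\cdot r$ and $D\cdot r'$.
\end{lem}

\begin{proof}
No head is added on $D$, so its arcs and relations do not depend on $r$. No tail lies on $J_i$, so consecutive letters of $r_i$ are read by adjacent heads. By (A1), two words which are equal in $N_qG_D$ are related by the following operations and their inverses, and the first two suffice for words equal in $G_D$. Each operation is a single move, once the tails have been positioned by OC.
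\begin{itemize}
\item Inserting $a^\eps a^{-\eps}$ is an R2 move.
\item Replacing $ba^\eps$ by $a^\eps c$, for a relation \eqref{wirt} of $D$, is an R3 move. Here $\alpha_1$ is the arrow of $D$ giving the relation, while $\alpha_3$ and $\alpha_2$ are the arrows reading $b$ and $a^\eps$ on $J_i$.
\item Inserting a commutator of weight $q$ on the arcs is a surgery of degree $q$.
\end{itemize}
These moves avoid the endpoints of the intervals, so they can still be performed after gluing.
\end{proof}

For words $u=(u_1,\ldots,u_n)$ in $m_1,\ldots,m_n$, let $A(u)=O\cdot u$, where $O$ is the string link diagram without arrows. This is the \emph{ascending diagram} whose $i^{th}$ strand carries first some tails, then heads reading $u_i$.

\begin{lem}[Folding]\label{fold}
For any string link diagram $D$ and any words $u_1,\ldots,u_n$ in the meridians, the diagram $D\cdot(w_1^{-1}u_1,\ldots,w_n^{-1}u_n)$ is concordant to $A(u)$.
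\end{lem}

\begin{proof}
Write $w_i=x_1\cdots x_k$ letter by letter. From bottom to top, the $i^{th}$ strand carries
\[
T_0\ \ x_1\ \ T_1\ \ x_2\ \cdots\ x_k\ \ T_k\ \ x_k^{-1}\ \cdots\ x_2^{-1}\ \ x_1^{-1}\ \ u_i,
\]
where $T_j$ is the bunch of all tails lying on the $j^{th}$ arc of $D_i$. The arrows with heads $x_j$ and $x_j^{-1}$ have opposite signs, and their tails lie in the same bunch.

For $j=k,\ldots,1$, perform a saddle between the point just before the head $x_j$ and the point just after the head $x_j^{-1}$, as in Figure~\ref{Figfold}. It splits off a circle carrying $x_j$, $T_j$, $x_j^{-1}$ in this cyclic order, so that these two heads become adjacent. Do this on every strand. No bunch has been cut, so OC and R2 now remove each arrow of $D$ together with its partner.

Only the arrows reading the words $u_i$ remain. Their tails lie in the bunches $T_0$, which are still on the intervals. The circles are therefore bare, and deaths remove them, leaving $A(u)$. Each saddle has split off a circle which is then capped by a disk, so this movie is a concordance.
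\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw [thick,->] (0,0) -- (8.8,0);
\foreach \x/\lab in {0.6/T_0,2.6/T_1,4.6/T_2,11/T_0}{
  \fill [gray] (\x-0.3,-0.09) rectangle (\x+0.3,0.09);
  \node at (\x,0.4) {$\lab$};}
\foreach \x/\lab in {1.7/x_1,3.7/x_2,5.5/x_2^{-1},6.7/x_1^{-1},8/u_i,12/u_i}{
  \draw [->] (\x,0.7) -- (\x,0.03);
  \node at (\x,1) {$\lab$};}
\draw [dashed] (3.3,0) .. controls (3.6,-0.8) and (5.6,-0.8) .. (5.9,0);
\draw [dashed] (1.3,0) .. controls (1.8,-1.4) and (6.6,-1.4) .. (7.1,0);
\node at (9.6,0) {$\longrightarrow$};
\draw [thick,->] (10.4,0) -- (12.6,0);
\foreach \x/\ind in {13.9/1,16/2}{
  \draw [thick] (\x,0.1) circle (0.5);
  \fill [gray] (\x-0.25,0.48) rectangle (\x+0.25,0.66);
  \node at (\x,1) {$T_{\ind}$};
  \draw [->] (\x-0.45,-0.85) -- (\x-0.22,-0.37);
  \draw [->] (\x+0.45,-0.85) -- (\x+0.22,-0.37);
  \node at (\x-0.5,-1.15) {$x_{\ind}$};
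  \node at (\x+0.55,-1.1) {$x_{\ind}^{-1}$};}
\end{tikzpicture}
\caption{Folding a strand with $k=2$. The dashed lines indicate the saddles.}\label{Figfold}
\end{figure}

\begin{theo}\label{main}
Two welded string links are $w_q$--concordant if and only if their Milnor invariants of length $\leq q$ coincide.
\end{theo}

\begin{proof}
The condition is necessary by Proposition~\ref{inv}. Conversely, let $D$ and $D'$ have the same invariants. After R1 moves, we have $k_i=0$ in both diagrams, so that the longitudes are the words read along the strands. By (A2), there are words $u_i$ in the meridians which represent the longitudes of both diagrams in $N_qF_n$. Then $w_i^{-1}u_i=1$ in $N_qG_D$, and Lemmas~\ref{rewrite} and~\ref{fold} give
\begin{equation}\label{chain}
D=D\cdot(1,\ldots,1)\ \xleftrightarrow{\ w_q\text{--equivalence}\ }\ D\cdot(w_1^{-1}u_1,\ldots,w_n^{-1}u_n)\ \xleftrightarrow{\ \text{concordance}\ }\ A(u).
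\end{equation}
The same holds for $D'$, with the same diagram $A(u)$.
\end{proof}

The theorem applies in particular to classical string links, viewed as welded ones. The two concordances in the proof are consecutive, so a single concordance between two $w_q$--equivalences is always enough. Taking the words $u_i$ to be empty in \eqref{chain}, we also obtain:

\begin{cor}\label{slice}
A welded string link has vanishing Milnor invariants of length $\leq q$ if and only if it is $w_q$--equivalent to a slice welded string link.
\end{cor}

\section{Classification of welded links}\label{Sec3}

\subsection{The $q$--nilpotent peripheral system}

Let $D$ be a link diagram, with a base point $p_i$ on each component. Cutting at these points gives a string link diagram $\wh{D}$, and $G_D$ is the quotient of $G_{\wh{D}}$ which identifies the top and bottom arcs of each strand. We keep the notation $m_i,w_i,\ell_i$ for the images of these elements in $N_qG_D$. By Proposition~\ref{free}, the $m_i$ generate this group.

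\begin{de}[\cite{Col}]
The \emph{$q$--nilpotent peripheral system} of $D$ is the group $N_qG_D$ with the pairs $(m_i,\ell_i)$. The systems of $D$ and $D'$ are \emph{equivalent} if there are elements $g_i\in N_qG_D$ and an isomorphism $N_qG_D\to N_qG_{D'}$ sending $(m_i^{g_i},\ell_i^{g_i})$ to $(m_i',\ell_i')$ for all $i$.
\end{de}

Moving $p_i$ along a path which reads $g$ replaces $(m_i,\ell_i)$ by $(m_i^g,\ell_i^g)$, so the equivalence class does not depend on the base points.

\begin{prop}\label{invlink}
Two $w_q$--concordant link diagrams have equivalent $q$--nilpotent peripheral systems.
\end{prop}

\begin{proof}
We may assume that $q\geq2$. For a surgery of degree $\geq q$, the claim follows from (W). Consider a concordance from $D$ to $D'$. By Lemma~\ref{extend}, the tautological coloring of $D$ by $N_qG_D$ extends to a coloring $f$ of the concordance, whose restriction to $D'$ gives $\psi:N_qG_{D'}\to N_qG_D$. The reversed movie likewise gives a coloring $f'$ and a map $\varphi:N_qG_D\to N_qG_{D'}$. The colorings $\psi f'$ and $f$ agree on $D'$, hence everywhere, so $\psi\varphi=\mathrm{id}$. By symmetry, $\varphi\psi=\mathrm{id}$.

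Choose a path $\gamma_i$ from $p_i$ to $p_i'$ in the annulus $S_i$, and set $g_i=w_f(\gamma_i)$. Then $\psi(m_i')=m_i^{g_i}$ by \eqref{transport}. The loop $D_i'$ is homotopic to $\gamma_i^{-1}D_i\gamma_i$, so Lemma~\ref{homotopy} gives $\psi(\ell_i')=(m_i^k\ell_i)^{g_i}$ for some $k$. The exponent sum in the arcs of the $i^{th}$ component is preserved by $\psi$ and vanishes on $\ell_i$ and $\ell_i'$. Hence $k=0$.
\end{proof}

\subsection{Classification up to $w_q$--concordance}

Closing up the strands turns $w_q$--equivalences and concordances of string links into those of links.

\begin{prop}\label{normal}
Let $D$ be a link diagram, and let $u_i$ be words in the meridians such that $u_i=w_i$ in $N_qG_D$. Then $D$ is $w_q$--concordant to the closure of $A(u)$.
\end{prop}

\begin{proof}
The word $r_i=w_i^{-1}u_i$ in the arcs of $\wh{D}$ is trivial in $N_qG_D$. Since $\G_qG_{\wh{D}}$ maps onto $\G_qG_D$, there is a word $s_i$ in the arcs of $\wh{D}$ which equals $r_i$ in $N_qG_{\wh{D}}$ and is trivial in $G_D$.

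Add $n$ circles to $D$ by births, and view them as the intervals $J_i$ with their two ends joined. By Lemma~\ref{rewrite}, welded moves make the $i^{th}$ circle read $s_i$. A saddle between its junction point and $p_i$ then inserts it in $D_i$. This is a concordance from $D$ to the closure of $\wh{D}\cdot s$. Finally, $\wh{D}\cdot s$ is $w_q$--equivalent to $\wh{D}\cdot r$ by Lemma~\ref{rewrite}, and the latter is concordant to $A(u)$ by Lemma~\ref{fold}.
\end{proof}

\begin{theo}
Two welded links are $w_q$--concordant if and only if their $q$--nilpotent peripheral systems are equivalent.
\end{theo}

\begin{proof}
The condition is necessary by Proposition~\ref{invlink}. Conversely, let $D$ and $D'$ have equivalent systems. After R1 moves, we have $k_i=0$ in both diagrams. Let $g_1,\ldots,g_n$ be the conjugating elements of an equivalence. Using R2 moves, insert heads reading $g_ig_i^{-1}$ just after $p_i$, and move $p_i$ to the middle of this word. This replaces $(m_i,\ell_i)$ by $(m_i^{g_i},\ell_i^{g_i})$, so the isomorphism now sends $(m_i,w_i)$ to $(m_i',w_i')$.

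Choose words $u_i$ in the meridians representing $w_i$ in $N_qG_D$. The same words represent $w_i'$ in $N_qG_{D'}$. By Proposition~\ref{normal}, both diagrams are $w_q$--concordant to the closure of $A(u)$.
\end{proof}

The Milnor invariants of $D$ are those of $\wh{D}$, each taken modulo the greatest common divisor of certain shorter ones \cite{Chr,MWY}. Those of length $\leq q$ therefore all vanish for $D$ exactly when they all vanish for $\wh{D}$.

\begin{cor}
For a welded link, the following are equivalent:
\begin{enumerate}
\item its Milnor invariants of length $\leq q$ vanish;
\item it is $w_q$--equivalent to a slice welded link;
\item it is $w_q$--concordant to the unlink.
\end{enumerate}
\end{cor}

\begin{proof}
Corollary~\ref{slice}, applied to $\wh{D}$, gives $1\Rightarrow2$, and $2\Rightarrow3$ is clear. If $3$ holds, Proposition~\ref{invlink} shows that $N_qG_D\simeq N_qF_n$ and that the longitudes are trivial in this group. Finitely generated nilpotent groups are Hopfian, so the surjection $N_qF_n\simeq N_qG_{\wh{D}}\to N_qG_D$ is injective. Hence the longitudes of $\wh{D}$ are trivial in $N_qF_n$, which gives $1$.
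\end{proof}

\end{document}
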